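\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\Hh}{{\mathcal{H}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\oq}{\overline{q}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Log}{Log}

\newtheorem{tht}{Theorem}
\newtheorem{thd}{Definition}
\newtheorem{thl}[tht]{Lemma}
\newtheorem{thp}[tht]{Proposition}

\title{The Real Quantum Plane and the Binomial Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ostrovskyi and Schm\"udgen characterized two classes of well-behaved self-adjoint representations of $AB=qBA$, where $|q|=1$ and $q^2\neq1$, by resolvent identities. We give a short proof of their theorems that rests on the spectral theorem and the binomial series. It needs the resolvent identity at no more than two points and removes most of the auxiliary hypotheses.
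\end{abstract}

\textbf{Key words:} real quantum plane, resolvent identities, imaginary powers

\section{Introduction}

The real quantum plane is the $*$-algebra with two hermitian generators $a,b$ and the relation $ab=qba$, where $|q|=1$. Its interesting representations are unbounded, and validity of the relation on a common core does not exclude pathological ones \cite{S1992}. Well-behaved classes were defined and classified by Schm\"udgen \cite{S1994} in terms of imaginary powers. Woronowicz \cite{Wo} uses a condition of the same kind, the Zakrzewski relation.

In what follows, $A$ and $B$ are self-adjoint operators on a Hilbert space $\Hh$, and
\[
q=e^{-\ii\theta_0},\qquad 0<|\theta_0|<\pi .
\]
Following Ostrovskyi and Schm\"udgen \cite{OS}, we express $AB=qBA$ by the \emph{weak resolvent identity}
\begin{equation}\label{weak}
qR_{\lambda q}(A)B\subseteq BR_\lambda(A),\qquad\text{that is,}\qquad
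(\oq A-\lambda I)^{-1}B\subseteq B(A-\lambda I)^{-1}.
\end{equation}
The main results of \cite{OS} are Theorems 21--27 in Section 5 of that paper. They assume such an identity along a suitable ray or line, together with conditions on kernels and cores or on the resolvents of $B$. They conclude that $\{A,B\}$ belongs, up to trivial summands, to one of two classes $\cC_0$, $\cC_1$. The proofs use Balakrishnan's integral for fractional powers \cite{Ba} on a core of $B$. An indefinite $A$ is replaced by $A^2$, which calls for a case analysis of arguments, and the sign of $A$ is then recovered by a separate proposition that depends on \cite{S1994}.

We work instead with the bounded functions $\varphi$ satisfying $\varphi(\oq A)B\subseteq B\varphi(A)$. They form an algebra that is closed under bounded pointwise convergence. If it contains $(z-\lambda)^{-1}$, the binomial series shows that it contains $(-z/\lambda)^{\ii t}$. The sum and the difference of these powers for $\lambda$ and $-\lambda$ give both defining relations of $\cC_0$ or $\cC_1$. This argument involves no fractional power integrals, no cores, no passage to $A^2$ and no structure theory of the two classes.

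The plan of passing from resolvents to imaginary powers by the closedness of $B$ is that of \cite{OS}. Relations $\varphi(\oq A)B\subseteq B\varphi(A)$ for holomorphic $\varphi$ occur in \cite{Wo} as consequences of the Zakrzewski relation. Weyl relations are derived from resolvent relations for the canonical commutation relations in \cite{BG}. Two devices in Proposition \ref{powers} are classical: moving a pole in small steps, as in the proof of Runge's theorem \cite[Chapter VIII]{Co}, and approximating $u$ by $(u+\varepsilon)/(1+\varepsilon u)$, as in the calculus of sectorial operators \cite{Ha}. No result of these works is used in our proofs.

Section \ref{prelim} treats the function algebra, and Section \ref{classes} recalls the two classes. In Section \ref{char} we prove three theorems that contain all seven theorems of \cite[Section 5]{OS}. Section \ref{converse}, which is not needed for this, supplies the converse. The deficiency spaces of \cite[Section 6]{OS} are a separate topic and are not considered.

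We close with notation. We write $\cD(T)$ for the domain of $T$, $R_\lambda(T)=(T-\lambda I)^{-1}$ for its resolvent, and $U_A=\sign(A)$, where $\sign 0=0$. The space $\cD_q(A,B)$ consists of all $f\in\cD(AB)\cap\cD(BA)$ with $ABf=qBAf$. Powers are defined by the principal logarithm $\Log$ on $\C\setminus(-\infty,0]$, so that $|w^{\ii t}|\le e^{\pi|t|}$ for $t\in\R$. We set $0^{\ii t}:=0$ for all real $t$, \emph{including} $t=0$. Thus $|A|^{\ii 0}$ is the projection onto $(\ker A)^\perp$. A sequence of functions \emph{converges boundedly} if it is uniformly bounded and converges pointwise.

\section{Preliminaries on an algebra of functions}\label{prelim}

Let $\cS\subseteq\C$ be a closed cone, that is, a closed set with $r\cS\subseteq\cS$ for all $r\ge0$. We assume that $\cS$ contains the spectra of $A$ and of the normal operator $\oq A$.

\begin{thd}
$\cA=\cA(\cS)$ is the set of bounded Borel functions $\varphi$ on $\cS$ such that
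$\varphi(\oq A)B\subseteq B\varphi(A)$.
\end{thd}

For $\lambda\notin\cS$, identity \eqref{weak} says precisely that $(z-\lambda)^{-1}\in\cA$.

\begin{thl}\label{algebra}
$\cA$ is a unital algebra, closed under bounded convergence.
\end{thl}

\begin{proof}
Clearly $\cA$ is a linear space containing $1$. Let $f\in\cD(B)$. For $\varphi,\psi\in\cA$ the vectors $\psi(A)f$ and $\varphi(A)\psi(A)f$ lie in $\cD(B)$, and
\[
B\varphi(A)\psi(A)f=\varphi(\oq A)B\psi(A)f=\varphi(\oq A)\psi(\oq A)Bf .
\]
If $\varphi_n\in\cA$ converges boundedly to $\varphi$, the spectral theorem gives $\varphi_n(A)f\to\varphi(A)f$ and $B\varphi_n(A)f=\varphi_n(\oq A)Bf\to\varphi(\oq A)Bf$. Since $B$ is closed, $\varphi\in\cA$.
\end{proof}

The next proposition is the heart of the proof.

\begin{thp}\label{powers}
Suppose that \eqref{weak} holds for some $\lambda\notin\cS$, and put $u(z):=-z/\lambda$. Then $(u+a)^{-1}\in\cA$ for all $a>0$, and $u^{\ii t}\in\cA$ for all $t\in\R$.
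\end{thp}

\begin{proof}
By assumption, $(u+1)^{-1}=-\lambda(z-\lambda)^{-1}\in\cA$ and $\delta:=\inf_{\cS}|u+1|>0$. Since $\cS$ is a cone, $|u+b|\ge\delta b$ for all $b>0$. Applying this to all larger values of $b$, we see that $u+b$ has distance at least $\delta b$ from the cut $(-\infty,0]$. Hence, for $\gamma\in\C$ and $|a-b|\le\delta b/2$, the binomial series
\begin{equation}\label{binomial}
(u+a)^\gamma(u+b)^{-\gamma}=\sum_{n=0}^\infty\binom{\gamma}{n}(a-b)^n(u+b)^{-n}
\end{equation}
is valid and converges uniformly on $\cS$. Its sum is in $\cA$ whenever $(u+b)^{-1}$ is.

Any $a>0$ is reached from any $b>0$ by finitely many such steps, namely through the points $b(a/b)^{j/N}$, $0\le j\le N$, with $N$ large. Starting from $b=1$ and taking $\gamma=-1$, we get inductively $(u+a)^{-1}\in\cA$ for all $a>0$. Taking next $\gamma=\ii t$ and multiplying \eqref{binomial} along the steps, we get $(u+a)^{\ii t}(u+b)^{-\ii t}\in\cA$ for all $a,b>0$. Therefore $\cA$ contains the functions
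\[
\Bigl(1-\frac{1/n}{u+1/n}\Bigr)\,n^{\ii t}\,\frac{(u+1/n)^{\ii t}}{(u+n)^{\ii t}}
=\frac{u}{u+1/n}\cdot\frac{(u+1/n)^{\ii t}}{(1+u/n)^{\ii t}},\qquad n\ge1 .
\]
They are bounded by $(1+\delta^{-1})e^{2\pi|t|}$ and converge to $u^{\ii t}$ at every point of $\cS$, the origin included. By Lemma \ref{algebra}, $u^{\ii t}\in\cA$.
\end{proof}

\section{The classes $\cC_0$ and $\cC_1$}\label{classes}

Put $\theta_1:=\theta_0-\pi\sign\theta_0$. For $k=0,1$ we then have $0<|\theta_k|<\pi$ and $\oq=(-1)^ke^{\ii\theta_k}$. The \emph{critical sectors} are
\[
\cS_k^+:=\{re^{\ii\tau\theta_k}:\ r\ge0,\ 0\le\tau\le1\},\qquad \cS_k:=\cS_k^+\cup(-\cS_k^+).
\]
In \cite{OS} they are called $\cS((-1)^kq)^+$ and $\cS((-1)^kq)$. The cone $\cS_k$ contains $\R\cup\oq\R$, and its two halves meet only at $0$. Pairs of the form $\{A,0\}$ or $\{0,B\}$ are called \emph{trivial}.

\begin{thd}\label{defclass}
Let $k\in\{0,1\}$. The pair $\{A,B\}$ is of class $\cC_k$ if $\ker A=\ker B=\{0\}$ and
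\begin{equation}\label{class}
|A|^{\ii t}B\subseteq e^{\theta_kt}B|A|^{\ii t}\quad(t\in\R),\qquad U_AB\subseteq(-1)^kBU_A .
\end{equation}
\end{thd}

\noindent{\bf Remark.} For $k=0$ this is \cite[Definition 2]{OS}. For $k=1$ the second condition is printed there as $U_AU_B=-U_BU_A$. Ours implies that one: it gives $U_ABU_A=-B$, as both sides are self-adjoint, and hence $U_AU_BU_A=\sign(-B)=-U_B$. So our conclusions are at least as strong as those of \cite{OS}. The model pairs for $\cC_1$ given there satisfy \eqref{class}, and this is the form needed for the converse in Section \ref{converse}.
\medskip

Kernels can be split off once \eqref{class} is known.

\begin{thl}\label{split}
The relations \eqref{class} hold if and only if $\{A,B\}$ is an orthogonal sum of trivial pairs and a pair of class $\cC_k$. (Any summand may be absent.)
\end{thl}

\begin{proof}
Trivial pairs satisfy \eqref{class}, and \eqref{class} passes to orthogonal sums and summands. Conversely, assume \eqref{class}. The case $t=0$ shows that $\ker A$ reduces $B$. After removing this trivial summand we may suppose that $\ker A=\{0\}$. The unitaries $|A|^{\ii t}$ and $U_A$ then form a set that is closed under adjoints, and they leave $\ker B$ invariant. So the projection onto $\ker B$ commutes with them, and hence with the spectral projections of $|A|$ and of $A=U_A|A|$. Thus $\ker B$ carries a second trivial summand, and the remaining pair is of class $\cC_k$.
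\end{proof}

\section{Characterizations by the weak resolvent identity}\label{char}

We begin with positive $A$, where a single point suffices.

\begin{tht}\label{positive}
Suppose that $A\ge0$ and that \eqref{weak} holds for one $\lambda\notin\cS_0^+$. Then $\{A,B\}$ is an orthogonal sum of trivial pairs and a pair of class $\cC_0$.
\end{tht}

\begin{proof}
Take $\cS=\cS_0^+$. On the connected set $\cS\setminus\{0\}$, the function $\Log(-z/\lambda)-\Log z$ is a continuous logarithm of $-1/\lambda$, hence a constant $c$. Thus
\begin{equation}\label{onesector}
(-z/\lambda)^{\ii t}=e^{\ii tc}z^{\ii t},
\end{equation}
and $z^{\ii t}\in\cA$ by Proposition \ref{powers}. Since $(\oq x)^{\ii t}=e^{-\theta_0t}x^{\ii t}$ for $x\ge0$, this is the first relation in \eqref{class} for $k=0$. The second is its case $t=0$, because $U_A=A^{\ii0}$. Now apply Lemma \ref{split}.
\end{proof}

For arbitrary $A$, both classes are handled by one argument.

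\begin{tht}\label{general}
Let $k\in\{0,1\}$ and $\lambda\notin\cS_k$. Suppose that \eqref{weak} holds for $\lambda$ and for $-\lambda$. Then $\{A,B\}$ is an orthogonal sum of trivial pairs and a pair of class $\cC_k$.
\end{tht}

\begin{proof}
Take $\cS=\cS_k$. Let $e_t$ be the even function on $\cS$ that equals $z^{\ii t}$ on $\cS_k^+$. Let $s$ be the odd function that equals $1$ on $\cS_k^+\setminus\{0\}$. As $\oq=(-1)^ke^{\ii\theta_k}$, we have for real $x$
\[
e_t(x)=|x|^{\ii t},\quad e_t(\oq x)=e^{-\theta_kt}|x|^{\ii t},\quad
s(x)=\sign x,\quad s(\oq x)=(-1)^k\sign x .
\]
So \eqref{class} says exactly that $s$ and all $e_t$ belong to $\cA$.

As in the preceding proof, $\Log(\pm z/\lambda)=\Log z+c_\pm$ on $\cS_k^+\setminus\{0\}$ with constants $c_\pm$. Their difference is $\pi\ii$ or $-\pi\ii$. Replacing $z$ by $-z$ interchanges the two functions $(\pm z/\lambda)^{\ii t}$, so on all of $\cS$ we have
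\begin{equation}\label{twosectors}
(\pm z/\lambda)^{\ii t}=a_te_t\pm b_t\,se_t,\qquad
a_t:=\frac{e^{\ii tc_+}+e^{\ii tc_-}}2,\quad b_t:=\frac{e^{\ii tc_+}-e^{\ii tc_-}}2 .
\end{equation}
The quotient $e^{\ii tc_+}/e^{\ii tc_-}$ is $e^{-\pi t}$ or $e^{\pi t}$. Hence $a_t\ne0$ for all $t$, and $b_1\ne0$.

By Proposition \ref{powers}, both functions in \eqref{twosectors} are in $\cA$. Adding them gives $e_t\in\cA$. Subtracting them gives $se_1\in\cA$, and so $s=(se_1)e_{-1}\in\cA$. Thus \eqref{class} holds, and Lemma \ref{split} applies.
\end{proof}

In the third theorem the resolvent identity concerns $|A|$. It carries no information on $U_A$, so one core hypothesis remains.

\begin{tht}\label{modulus}
Suppose that $\cD_q(A,B)$ is a core for $B$ and that, for one $\lambda>0$,
\[
-qR_{\lambda q}(|A|)B\subseteq BR_{-\lambda}(|A|).
\]
Then $\{A,B\}$ is an orthogonal sum of trivial pairs and a pair of class $\cC_1$.
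\end{tht}

\begin{proof}
The displayed assumption is \eqref{weak} at the point $-\lambda$ for the pair $\{|A|,B\}$, with $-q=e^{-\ii\theta_1}$ in place of $q$. So Theorem \ref{positive} and Lemma \ref{split} give the first relation in \eqref{class} for $k=1$. Proposition \ref{powers} gives
\[
(aI-\oq|A|)^{-1}B\subseteq B(aI+|A|)^{-1}\qquad\text{for all } a>0 .
\]
Let $f\in\cD_q(A,B)$. Applying this inclusion to $Af\in\cD(B)$, we obtain
\[
B(aI+|A|)^{-1}Af=(aI-\oq|A|)^{-1}\,\oq ABf .
\]
The functions $x/(a+|x|)$ and $\oq x/(a-\oq|x|)$ on $\R$ are bounded by $1/|\sin\theta_0|$. As $a\to0$ they tend to $\sign x$ and $-\sign x$, respectively. Since $B$ is closed, $U_Af\in\cD(B)$ and $BU_Af=-U_ABf$. This extends from the core $\cD_q(A,B)$ to $\cD(B)$. Thus \eqref{class} holds for $k=1$, and Lemma \ref{split} applies.
\end{proof}

We now read off the seven theorems of \cite[Section 5]{OS}. Where they assume $\ker A=\{0\}$ or $\ker B=\{0\}$, the corresponding trivial summand in our conclusion is absent.
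\begin{itemize}
\item Theorems 21 and 25 assume $A\ge0$ and \eqref{weak} for all $\lambda<0$, and conclude class $\cC_0$ up to trivial summands. This is Theorem \ref{positive} with $\lambda=-1$.
\item Theorems 22 and 26 assume $|\theta_0|<\pi/2$ and \eqref{weak} for all nonzero $\lambda\in\ii\R$, with the same conclusion. Since $\ii\notin\cS_0$, this is Theorem \ref{general} with $k=0$ and $\lambda=\ii$. Theorem 22 also asserts that $\{|A_0|,B_0\}$ is of class $\cC_0$, where $\{A_0,B_0\}$ is the nontrivial summand. That is immediate from \eqref{class}.
\item Theorems 23 and 27 assume \eqref{weak} for all nonzero $\lambda\in p\R$, where $p\notin\cS_1$, and conclude class $\cC_1$ up to trivial summands. This is Theorem \ref{general} with $k=1$ and $\lambda=p$.
\item Theorem 24 assumes the hypotheses of Theorem \ref{modulus} for all $\lambda>0$, trivial kernels and a second core condition, and concludes class $\cC_1$. It follows from Theorem \ref{modulus}.
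\end{itemize}
In the first three items, none of the core conditions of \cite{OS} and none of the identities for the resolvents of $B$ has been used.

\section{The converse}\label{converse}

In \cite[Theorem 20]{OS} the weak resolvent identity is deduced from the classification of the pairs in $\cC_0$ and $\cC_1$. The algebra $\cA$ gives it directly, so that Theorems \ref{positive} and \ref{general} become equivalences.

\begin{tht}\label{back}
If \eqref{class} holds, then \eqref{weak} holds for all $\lambda\notin\cS_k$. If moreover $k=0$ and $A\ge0$, it holds for all $\lambda\notin\cS_0^+$.
\end{tht}

\begin{proof}
Take $\cS=\cS_k$ or $\cS=\cS_0^+$, respectively, and let $u$ and $\delta$ be as in the proof of Proposition \ref{powers}. By \eqref{twosectors} or \eqref{onesector}, $u^{\ii t}\in\cA$ for all $t$. Mellin inversion of Euler's integral $\int_0^\infty x^{\gamma-1}(1+x)^{-1}dx=\pi/\sin\pi\gamma$, followed by analytic continuation in $u$, gives
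\[
\frac{u^\varepsilon}{1+u}=\frac12\int_{-\infty}^{\infty}\frac{u^{-\ii t}\,dt}{\sin\pi(\varepsilon+\ii t)},\qquad 0<\varepsilon<1,\quad|\arg u|<\pi .
\]
At $u=0$ both sides vanish. On $\cS\setminus\{0\}$ we have $|\arg u|\le\vartheta$ for some $\vartheta<\pi$. For fixed $\varepsilon$ the integrand is therefore $O(e^{-(\pi-\vartheta)|t|})$, uniformly on $\cS$. The integrals over $[-n,n]$ are bounded limits of Riemann sums and converge uniformly, so $u^\varepsilon/(1+u)\in\cA$. These functions are bounded by $1+\delta^{-1}$, and $\varepsilon\to0$ yields $u^{\ii0}/(1+u)\in\cA$. Adding $1-u^{\ii0}$, the indicator function of $\{0\}$, we get $(1+u)^{-1}\in\cA$, which is \eqref{weak}.
\end{proof}

\noindent{\bf Remarks.} 1. For $k=0$ the hypothesis at $-\lambda$ in Theorem \ref{general} is redundant. Taking adjoints in \eqref{weak} and multiplying by $q$ gives \eqref{weak} at $\overline{\lambda q}$, as noted in \cite[Proposition 5(iii)]{OS}. This point is the mirror image of $\lambda$ in the line bisecting $\cS_0$, so it lies in the same component of $\C\setminus\cS_0$ as $-\lambda$. By the Neumann series and Lemma \ref{algebra}, identity \eqref{weak} spreads from a point to every open disc about it that avoids $\cS_0$, and hence to the whole component.

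2. For $k=1$ that hypothesis cannot be dropped. On $L^2(\R)$ let $Q=x$, $P=\ii\frac{d}{dx}$, and let $\alpha,\beta$ be real numbers with $\alpha\beta=\theta_0$. The pair $\{e^{\alpha Q},e^{\beta P}\}$ is of class $\cC_0$, so by Theorem \ref{back} it satisfies \eqref{weak} at $-e^{\ii\theta_0/2}$. Hence $\{-e^{\alpha Q},e^{\beta P}\}$ satisfies \eqref{weak} at $e^{\ii\theta_0/2}\notin\cS_1$. This pair has trivial kernels, but it is not of class $\cC_1$, because $U_A=-I$.

\begin{thebibliography}{9}

\bibitem{Ba} A.~V. Balakrishnan, \emph{Fractional powers of closed operators and the semigroups generated by them}, Pacific J. Math. \textbf{10} (1960), 419--437.

\bibitem{BG} D. Buchholz and H. Grundling, \emph{The resolvent algebra: a new approach to canonical quantum systems}, J. Funct. Anal. \textbf{254} (2008), 2725--2779.

\bibitem{Co} J.~B. Conway, \emph{Functions of One Complex Variable}, 2nd ed., Springer, New York, 1978.

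\bibitem{Ha} M. Haase, \emph{The Functional Calculus for Sectorial Operators}, Birkh\"auser, Basel, 2006.

\bibitem{OS} V. Ostrovskyi and K. Schm\"udgen, \emph{A resolvent approach to the real quantum plane}, arXiv:1304.6337 (2013). Statement numbers refer to the arXiv version.

\bibitem{S1992} K. Schm\"udgen, \emph{Operator representations of $\R_q^2$}, Publ. Res. Inst. Math. Sci. \textbf{28} (1992), 1029--1061.

\bibitem{S1994} K. Schm\"udgen, \emph{Integrable operator representations of $\R_q^2$, $X_{q,\gamma}$ and $SL_q(2,\R)$}, Comm. Math. Phys. \textbf{159} (1994), 217--237.

\bibitem{Wo} S.~L. Woronowicz, \emph{Quantum exponential function}, Rev. Math. Phys. \textbf{12} (2000), 873--920.

\end{thebibliography}

\end{document}
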